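\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{anysize}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\oO}{\overline{\Omega}}

\begin{document}

\title[Doubly connected rotating patches: a short proof]{A short construction of doubly connected rotating patches for the 3D quasi-geostrophic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Garc\'ia, Hmidi and Mateu: for every large $m$, doubly connected $m$-fold rotating patches of the 3D quasi-geostrophic model bifurcate from a pair of nested surfaces of revolution. The linearized operator is written as a multiplier minus a single layer potential, and the bottom of its spectrum is a concave function of the angular velocity. The nonlinear functional is handled by one weakly singular estimate for complex perturbations. Under the original hypotheses we obtain two branches for each large $m$, and both are real analytic.
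\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the 3D quasi-geostrophic model, the potential vorticity $q$ of a rapidly rotating and strongly stratified fluid solves
\begin{equation}\label{model}
\partial_tq+\nabla_h^\perp\psi\cdot\nabla q=0,\qquad \psi=-\frac{1}{4\pi|x|}\star q,\qquad \nabla_h^\perp=(-\partial_2,\partial_1,0),
\end{equation}
for $x=(x_h,x_3)\in\R^3$; see \cite{Ped}. A \emph{rotating patch} is a solution $q(t)=\mathbf 1_{\mathcal R_{\Omega t}D}$, where $D$ is a bounded domain and $\mathcal R_{\Omega t}$ is the rotation of angle $\Omega t$ about the vertical axis. A solid of revolution gives such a solution for every $\Omega$, and one looks for less symmetric ones nearby.

For the planar Euler equations, rotating patches close to the disc were computed by Deem and Zabusky \cite{DZ} and constructed in \cite{Bur,HMV}. Close to an annulus there are two branches for each large symmetry \cite{HHMV}, and this extends to many planar models \cite{HXX}. Recent accounts of the planar theory are \cite{Gar,Hm}. For \eqref{model}, Garc\'ia, Hmidi and Mateu treated one interface in \cite{GHM1} and two interfaces in \cite{GHM2}. The proof in \cite{GHM2}, which relies on the estimates of \cite{GHM1}, is the only one we know of the second result. Our purpose is to give a simpler one.

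Fix $d_1>d_2>0$. We look for $D=D_1\setminus D_2$, where $D_j$ is enclosed by the surface
\begin{equation}\label{param}
\big\{\big(r_j(\phi,\theta)e^{i\theta},d_j\cos\phi\big):\ (\phi,\theta)\in[0,\pi]\times\T\big\},\qquad r_j=r_{0,j}(\phi)+f_j(\phi,\theta),
\end{equation}
and $f_j$ has zero mean in $\theta$. The profiles satisfy the hypotheses \textbf{(H)} of \cite{GHM2}: for some $C,\delta>0$, for $j=1,2$ and for all $\phi,\phi'\in[0,\pi]$,
\begin{itemize}
\item[\textbf{(H1)}] $r_{0,j}\in\sC^2([0,\pi])$;
\item[\textbf{(H2)}] $C^{-1}\sin\phi\le r_{0,j}(\phi)\le C\sin\phi$;
\item[\textbf{(H3)}] $r_{0,j}(\pi-\phi)=r_{0,j}(\phi)$;
\item[\textbf{(H4)}] $(r_{0,1}(\phi)-r_{0,2}(\phi'))^2+(d_1\cos\phi-d_2\cos\phi')^2\ge\delta$.
\end{itemize}
Let $\psi_0$ be the stream function for $f_1=f_2=0$. The angular velocity of the fluid on the $j$-th unperturbed surface is
$$
\omega_{0,j}(\phi)=\frac{\partial_1\psi_0\big(r_{0,j}(\phi),0,d_j\cos\phi\big)}{r_{0,j}(\phi)}.
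$$
As in \cite{GHM2}, we assume that the outer surface turns faster than the inner one:
\begin{equation}\label{gap}
\oO_2:=\sup\omega_{0,2}<\inf\omega_{0,1}=:\oO_1.
\end{equation}

\begin{theo}\label{theo-intro}
Assume \textbf{\upshape(H)} and \eqref{gap}. For every large $m$, two real analytic curves of nontrivial $m$-fold rotating patches of the form \eqref{param} bifurcate from the stationary patch, at two angular velocities $\Omega_m^-<\Omega_m^+$.
\end{theo}

The precise statement is Theorem \ref{theorem}. It contains the main result of \cite{GHM2}, Theorem 6.1 there, which gives one $\sC^1$ curve; see Remark \ref{rem-compare}.

We keep the general scheme of \cite{GHM1,GHM2}: the Crandall--Rabinowitz theorem is applied to the same functional, and the kernel is simple because the Fourier kernels are positive and decrease with the mode. The proof becomes short for three reasons.

\smallskip
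\emph{Concavity.} After a change of unknown, the linearized operator is $\nu_\Omega-S$. Here $\nu_\Omega$ is a function that is affine in $\Omega$, and $S$ is the single layer operator of the two surfaces, acting on a fixed $L^2$ space. On each Fourier mode, the bottom of the spectrum is therefore concave in $\Omega$. Its zeros are the bifurcation points, and transversality takes one line. No hypergeometric function, derivative of an eigenvalue or asymptotics of an eigenfunction is needed.

\smallskip
\emph{A smaller function space.} We use perturbations for which the surfaces remain bi-Lipschitz images of the sphere. The poles then need no separate treatment. A single kernel bound, valid for complex perturbations, gives the analyticity of the functional and the compactness needed for the Fredholm property. We never estimate a derivative of a kernel with respect to the perturbation.

\smallskip
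\emph{Duality.} The $L^2$ eigenfunction annihilates the range of the linearized operator. Since the index is zero, this forces it to belong to the H\"older space, and no bootstrap is needed.

\smallskip
The individual devices are known in other settings. Subtracting the velocity on the axis comes from \cite{GHM1,GHM2}. The single layer form of the linearization is classical for equilibrium figures of rotating fluids \cite{Lic}, and the analytic dependence of layer potentials on the surface is studied in \cite{LR}. The positivity argument is Jentzsch's \cite{Jen}, concavity of a principal eigenvalue is a standard tool for indefinite weights \cite{HK}, and the duality argument is the Fredholm alternative for dual systems \cite{Kre}. The passage to $\R^5$ in Section \ref{sec-nu} is familiar in axisymmetric problems \cite{Wei,Ni}. Apart from basic functional analysis, the proof uses only the three classical facts stated in Appendix \ref{app}. It uses no result of \cite{GHM1,GHM2}.

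Section \ref{sec-contour} sets up the equation and the spaces, and Section \ref{sec-lin} computes the linearization. Its spectrum in $L^2$ is studied in Section \ref{sec-spec}. Section \ref{sec-nonlin} deals with the H\"older setting, and Section \ref{sec-main} concludes.

\section{Contour dynamics equations}\label{sec-contour}

We regard a pair of functions, one for each surface, as one function on
$$
I=\{1,2\}\times(0,\pi)\qquad\text{or on}\qquad M=I\times\T .
$$
Points of $I$ are written $\xi=(j,\phi)$, and points of $M$ are written $p$ or $y$. Thus $r_0$, $\omega_0$,
$$
z=d_j\cos\phi\qquad\text{and}\qquad\sigma=(-1)^{j-1}
$$
are functions on $I$, while $f$ and $r=r_0+f$ are functions on $M$. We use the measures $d\mu=|\partial_\phi z|\,d\phi$ on $I$ and $dy=d\mu\,d\theta$ on $M$. We write $\Pi g=g-\frac1{2\pi}\int_\T g\,d\theta$. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$.

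\subsection{Rigid time-periodic patches}
Let $f$ be a small element of the space $Y$ defined in Section \ref{sec-spaces}. Put $e=(\cos\theta,\sin\theta,0)$, $e^\perp=\partial_\theta e$ and $e_3=(0,0,1)$. The surfaces \eqref{param} are parametrized by $\gamma=re+ze_3$, and we write $\gamma_0$ when $f=0$. An outward normal to $D_j$ is
$$
\partial_\phi\gamma\times\partial_\theta\gamma=|\partial_\phi z|\,\bn,\qquad \bn=\bn_h+n_3e_3,\quad \bn_h=re-\partial_\theta r\,e^\perp,\quad n_3=\frac{r\,\partial_\phi r}{|\partial_\phi z|}.
$$
The stream function $\psi$ of $\mathbf 1_{D_1}-\mathbf 1_{D_2}$ is of class $\sC^1$ on $\R^3$, and the divergence theorem gives
\begin{equation}\label{grad}
\nabla\psi(x)=\frac1{4\pi}\int_M\frac{\sigma(y)\,\bn(y)}{|x-\gamma(y)|}\,dy .
\end{equation}
The patch rotates with angular velocity $\Omega$ exactly when $\nabla_h^\perp(\psi-\frac\Omega2|x_h|^2)$ is tangent to $\partial D$. The scalar product of this field with $\bn$ is $-\partial_\theta G$, where $G=\psi\circ\gamma-\frac\Omega2r^2$. We must therefore solve
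\begin{equation}\label{Ftilde}
\tilde F(\Omega,f):=\frac1{r_0}\,\Pi\Big(\psi\circ\gamma-\frac\Omega2r^2\Big)=0 .
\end{equation}
This is the functional of \cite{GHM2}. By rotation invariance, $\tilde F(\Omega,0)=0$.

\subsection{Profiles assumptions}
By \textbf{(H1)} and \textbf{(H2)}, $r_{0,j}$ has simple zeros at $0$ and $\pi$, and $\sin\phi/r_{0,j}\in\sC^1([0,\pi])$. Each of the two meridians $\bc=(r_0,z)$ is an injective $\sC^2$ arc with $\partial_\phi\bc\neq0$, so $|\bc(\xi)-\bc(\xi')|\approx|\phi-\phi'|$ along it. For $p=(\xi,\theta)$ and $y=(\xi',\theta')$, set
$$
\varrho(p,y):=|\gamma_0(p)-\gamma_0(y)|=\Big(|\bc(\xi)-\bc(\xi')|^2+2r_0(\xi)r_0(\xi')\big(1-\cos(\theta-\theta')\big)\Big)^{\frac12}.
$$
Comparing with the same formula for the unit sphere, we see that on each component of $M$ the distance $\varrho$ is equivalent to the spherical distance. Between the two components, $\varrho\ge\sqrt\delta$ by \textbf{(H4)}. Since $dy$ is $d_j$ times the spherical measure,
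\begin{equation}\label{integr}
\sup_{p\in M}\int_M\Big(\varrho(p,y)^{-1-\beta}+r_0(y)^{-1-\beta}\Big)dy<\infty\qquad\text{for }0\le\beta<1 .
\end{equation}

\subsection{Function spaces}\label{sec-spaces}
Let $m\ge2$ and $\alpha\in(0,1)$. H\"older spaces on $M$ refer to the flat distance $|p-p'|$ in the variables $(\phi,\theta)$ on each component. The space $X_m^\alpha$ of \cite{GHM2} consists of the $f\in\sC^{1,\alpha}((0,\pi)\times\T)$ that vanish at $\phi=0,\pi$ and satisfy
\begin{equation}\label{sym}
\Pi f=f,\qquad f(\phi,-\theta)=f\big(\phi,\theta+\tfrac{2\pi}m\big)=f(\pi-\phi,\theta)=f(\phi,\theta).
\end{equation}
We work in the space $Y$ of the $f\in\sC^1(M)$ that satisfy \eqref{sym} and for which
$$
\cD f=(\cD_1f,\cD_2f):=\Big(\frac{\partial_\theta f}{r_0},\frac{\partial_\phi(r_0f)}{r_0}\Big)\in\sC^\alpha(M)^2,\qquad \|f\|:=\|\cD f\|_{\sC^\alpha}.
$$
The function $f/r_0$ is the primitive in $\theta$ of $\cD_1f$ with zero mean, and $\partial_\phi f=\cD_2f-(\partial_\phi r_0)f/r_0$. Hence
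\begin{equation}\label{Ybound}
\|f/r_0\|_{\sC^\alpha}+\|\partial_\theta f/r_0\|_{\sC^\alpha}+\|\partial_\phi f\|_{\sC^\alpha}\lesssim\|f\|.
\end{equation}
It follows that $Y$ is a Banach space, continuously embedded in $X_m^\alpha\times X_m^\alpha$. It also follows that $|\partial_\phi(fe)|+|\partial_\theta(fe)|/\sin\phi\lesssim\|f\|$. So $fe$ is Lipschitz for the spherical distance, that is,
\begin{equation}\label{Lip}
|(fe)(p)-(fe)(y)|\lesssim\|f\|\,\varrho(p,y).
\end{equation}
For small $\|f\|$ we thus have $r\approx r_0$, and the two surfaces remain disjoint, with $D_2\Subset D_1$.

\section{Linearized operator}\label{sec-lin}

Define
$$
\nu_\Omega=\sigma(\omega_0-\Omega),\qquad Sg(p)=\frac1{4\pi}\int_M\frac{g(y)}{\varrho(p,y)}\,dy .
$$

\subsection{Linearization at the equilibrium state}

\begin{pro}\label{prop-lin}
For $h\in Y$, the function $t\mapsto\tilde F(\Omega,th)(p)$ is differentiable at $t=0$ for each $p\in M$. Its derivative $L_\Omega h(p)$ is given by
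\begin{equation}\label{lin}
r_0\,L_\Omega h=(\nu_\Omega-S)(\sigma r_0h).
\end{equation}
\end{pro}

\begin{proof}
Let $\psi_t,\gamma_t$ correspond to $f=th$, and put $x=\gamma_0(p)$. The densities converge in $L^4$, so $\nabla\psi_t\to\nabla\psi_0$ locally uniformly as $t\to0$. Therefore $t^{-1}\big(\psi_t(\gamma_t(p))-\psi_t(x)\big)\to(\omega_0r_0h)(p)$. Next, in cylindrical coordinates,
$$
\psi_t(x)-\psi_0(x)=-\frac1{4\pi}\int_0^t\int_M\frac{\big(\sigma(r_0+sh)h\big)(y)}{|x-\gamma_s(y)|}\,dy\,ds .
$$
Since $x$ is off the axis, the denominator is at least $c_p\big(\operatorname{dist}_\T(\theta,\theta')+|z(p)-z(y)|\big)$, with $c_p>0$ independent of $s$. The reciprocal of this bound is integrable for $dy=dz\,d\theta'$. By dominated convergence, $t^{-1}(\psi_t(x)-\psi_0(x))\to-S(\sigma r_0h)(p)$. The term $-\frac\Omega2r^2$ contributes $-\Omega r_0h$. These limits are uniform in $\theta$ and have zero mean in $\theta$, so \eqref{lin} follows.
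\end{proof}

\subsection{Fourier modes}
Let $\mathbb H=L^2(I,\mu)$, with scalar product $\langle\cdot,\cdot\rangle$. For $g\in\mathbb H$ and $n\ge1$ we have $S(g\cos n\theta)=(S_ng)\cos n\theta$, where $S_n$ is the integral operator on $\mathbb H$ with kernel
\begin{equation}\label{Kn}
K_n(\xi,\xi')=\frac1{4\pi}\int_0^{2\pi}\frac{\cos n\eta\;d\eta}{\big(|\bc(\xi)-\bc(\xi')|^2+2RR'(1-\cos\eta)\big)^{\frac12}},\qquad R=r_0(\xi),\ R'=r_0(\xi').
\end{equation}

\begin{lem}\label{lem-K}
The operators $S_n$ are compact and self-adjoint, and $\|S_n\|\to0$. For $\xi\ne\xi'$ we have $K_n>K_{n+1}>0$. Moreover, for all $n$ and $A>0$ there is $c>0$ such that $K_n\ge c\,(RR')^{-1/2}$ whenever $0<|\bc(\xi)-\bc(\xi')|^2\le ARR'$.
\end{lem}

\begin{proof}
By \eqref{integr} and Schur's test, replacing $1/\varrho$ by $\min(1/\varrho,N)$ changes $S$ by an operator of norm $O(N^{-1/2})$ on $L^2(M)$. So $S$ is compact and self-adjoint, and so are the $S_n$. If $g_n$ is bounded in $\mathbb H$, then $g_n\cos n\theta$ tends weakly to zero, hence $S_ng_n\to0$. This gives $\|S_n\|\to0$.

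Define $t\in(0,1)$ by $t+t^{-1}=2+|\bc(\xi)-\bc(\xi')|^2/(RR')$. The denominator in \eqref{Kn} equals $(RR'/t)^{1/2}|1-te^{i\eta}|$. Write $(1-w)^{-1/2}=\sum_{k\ge0}A_kw^k$, where $A_k=4^{-k}\binom{2k}{k}$ is positive and decreasing. Multiplying the series for $w=te^{i\eta}$ and $w=te^{-i\eta}$ gives
$$
K_n=\frac12\Big(\frac t{RR'}\Big)^{\frac12}\sum_{k\ge0}A_kA_{k+n}\,t^{2k+n}.
$$
The remaining assertions follow, the last one because $t$ is then bounded below.
\end{proof}

\section{Spectral study}\label{sec-spec}

\subsection{Structure of the function $\nu_\Omega$}\label{sec-nu}

\begin{pro}\label{prop-omega}
For $j=1,2$ and all $\beta\in(0,1)$, we have $\omega_{0,j}\in\sC^{1,\beta}([0,\pi])$, and $\partial_\phi\omega_{0,j}$ vanishes at $0$ and $\pi$.
\end{pro}

\begin{proof}
By \eqref{grad}, $r_0\omega_0=S_1(\sigma r_0)$. We integrate by parts in \eqref{Kn}, and use that the first coordinate $v_1=\cos\eta$ on the sphere $\mathbb S^3\subset\R^4$ carries the measure $4\pi\sin^2\eta\,d\eta$. With $\hat x(\xi)=(R,0,0,0,z(\xi))\in\R^5$, this gives
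$$
K_1=\frac{RR'}{2\pi}\int_0^\pi\frac{\sin^2\eta\;d\eta}{\big(|\bc(\xi)-\bc(\xi')|^2+2RR'(1-\cos\eta)\big)^{\frac32}}=\frac{RR'}{8\pi^2}\int_{\mathbb S^3}\frac{dv}{|\hat x(\xi)-(R'v,z(\xi'))|^3}.
$$
Let $\Sigma_j=\{(r_{0,j}(\phi)v,d_j\cos\phi):v\in\mathbb S^3,\ 0\le\phi\le\pi\}$. Its area element is $dA=r_0^3|\partial_\phi\bc|\,d\phi\,dv$, so
$$
\omega_0(\xi)=\frac1{8\pi^2}\int_{\Sigma_1\cup\Sigma_2}\frac{\rho(w)}{|\hat x(\xi)-w|^3}\,dA(w),\qquad \rho=\frac{\sigma\,|\partial_\phi z|}{r_0\,|\partial_\phi\bc|}.
$$
This is a harmonic single layer potential in $\R^5$. The $\Sigma_j$ are disjoint closed hypersurfaces of class $\sC^2$. Indeed, near a pole $\Sigma_j$ is the graph of a radial function whose profile is $\sC^2$ with zero slope at the origin. The density $\rho$ is a $\sC^1$ function of $\phi\in[0,\pi]$, hence Lipschitz on $\Sigma_j$. By Theorem \ref{th-layer}, the potential is of class $\sC^{1,\beta}$ on each $\Sigma_j$.

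Extend $r_{0,j}$ to an odd $2\pi$-periodic function. Then $\phi\mapsto\hat x(j,\phi)$ is a closed $\sC^{1,1}$ curve on $\Sigma_j$. Along it the potential is $\sC^{1,\beta}$, and by symmetry it is even about $\phi=0$ and about $\phi=\pi$.
\end{proof}

\subsection{The bottom of the spectrum}
For $n\ge1$ and $\Omega\in\R$, set
$$
Q_{n,\Omega}(g)=\langle(\nu_\Omega-S_n)g,g\rangle,\qquad\kappa_n(\Omega)=\inf_{\|g\|_{\mathbb H}=1}Q_{n,\Omega}(g).
$$
By \eqref{gap}, for $\Omega\in(\oO_2,\oO_1)$,
\begin{equation}\label{numin}
\inf\nu_\Omega=\min(\oO_1-\Omega,\Omega-\oO_2)>0.
\end{equation}
Let $\Omega_*=\frac12(\oO_1+\oO_2)$, and fix $m_0\ge2$ such that $\|S_n\|<\frac12(\oO_1-\oO_2)$ for all $n\ge m_0$.

\begin{pro}\label{prop-zeros}
For $n\ge m_0$, we have $\kappa_n(\Omega_*)>0$, and $\kappa_n$ has exactly two zeros $\Omega_n^\pm$. They satisfy
$$
\oO_2<\Omega_n^-<\Omega_*<\Omega_n^+<\oO_1,\qquad \Omega_n^-\to\oO_2,\qquad\Omega_n^+\to\oO_1\quad\text{as }n\to\infty.
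$$
\end{pro}

\begin{proof}
The function $\kappa_n$ is finite and is an infimum of affine functions of $\Omega$, so it is concave and continuous. It is positive at $\Omega_*$ by \eqref{numin} and the choice of $m_0$. To locate the zeros, it suffices to show that $\kappa_n(\oO_j)<0$ for $j=1,2$.

On the $j$-th component, $\nu_{\oO_j}$ attains its minimum value $0$ at some $\phi_0$, which we may take in $[0,\frac\pi2]$ by \textbf{(H3)}. Its derivative vanishes there, also when $\phi_0=0$, by Proposition \ref{prop-omega}. Let $J=\{j\}\times(\phi_0+\varepsilon,\phi_0+2\varepsilon)$ and $R_0=\phi_0+\varepsilon$. As $\varepsilon\to0$, we have $\nu_{\oO_j}=o(\varepsilon)$ and $r_0\approx R_0$ on $J$, and $\mu(J)\approx\varepsilon R_0$. The arc $\bc(J)$ has length $\lesssim\varepsilon\le R_0$, so Lemma \ref{lem-K} gives $K_n\gtrsim1/R_0$ on $J\times J$. Hence, for some $c>0$ and small $\varepsilon$,
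$$
Q_{n,\oO_j}(\mathbf 1_J)\le\mu(J)\big(o(\varepsilon)-c\,\varepsilon\big)<0 .
$$
Finally, $\kappa_n(\Omega_n^\pm)=0$ implies $\inf\nu_{\Omega_n^\pm}\le\|S_n\|$, and the limits follow from \eqref{numin}.
\end{proof}

\begin{pro}\label{prop-ground}
Let $m\ge m_0$ and $\Omega=\Omega_m^\pm$. Then:
\begin{enumerate}
\item the kernel of $\nu_\Omega-S_m$ in $\mathbb H$ is spanned by a function $g_*$ that is positive almost everywhere;
\item $\nu_\Omega-S_n$ is injective for every $n>m$;
\item $\langle\sigma g_*,g_*\rangle\ne0$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) By \eqref{numin}, the self-adjoint operator $\nu_\Omega-S_m$ is Fredholm of index zero. The bottom of its spectrum is $0$, so its kernel is nontrivial. If $g=g_+-g_-$ is a nonzero element of the kernel, split into positive and negative parts, then
$$
0\le Q_{m,\Omega}(|g|)=Q_{m,\Omega}(g)-4\langle S_mg_+,g_-\rangle=-4\langle S_mg_+,g_-\rangle .
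$$
Since $K_m>0$, one of $g_\pm$ vanishes, and then $g=\nu_\Omega^{-1}S_mg$ has a strict sign. Two such functions cannot be orthogonal, so the kernel is a line.

(2) For $g\neq0$, the inequalities $0<K_n<K_m$ give $Q_{n,\Omega}(g)\ge Q_{n,\Omega}(|g|)>Q_{m,\Omega}(|g|)\ge0$.

(3) Since $\nu_{\Omega_*}=\nu_\Omega+(\Omega-\Omega_*)\sigma$, we have $(\Omega-\Omega_*)\langle\sigma g_*,g_*\rangle=Q_{m,\Omega_*}(g_*)>0$.
\end{proof}

\section{Nonlinear action}\label{sec-nonlin}

\subsection{The gradient of the stream function on the boundary}
For small $f\in Y$, define three functions $\omega[f],\tau[f],\zeta[f]$ on $M$ by
\begin{equation}\label{frame}
\nabla\psi\circ\gamma=r\,\omega[f]\,e+r\,\tau[f]\,e^\perp+\zeta[f]\,e_3 .
\end{equation}
Thus $\omega[0]=\omega_0$ and $\tau[0]=0$. Let $B_\varepsilon$ be the ball of radius $\varepsilon$ centered at $0$ in $Y$.

\begin{pro}\label{prop-key}
There is $\varepsilon>0$ such that $\omega,\tau,\zeta:B_\varepsilon\to\sC^\beta(M)$ are real analytic for every $\beta\in(0,1)$.
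\end{pro}

\begin{proof}
We let $f$ be complex valued, with $\|f\|<\varepsilon$. The bounds \eqref{Ybound} and \eqref{Lip} still hold, and all constants below are uniform in $f$. The dot product on $\C^3$ is bilinear.

\medskip\noindent\textbf{Step 1:} \emph{complex distances.}
Call $v\in\C^3$ admissible if $|v-v_0|\le\frac14|v_0|$ for some $v_0\in\R^3\setminus\{0\}$. Then $\big|v\cdot v-|v_0|^2\big|\le\frac9{16}|v_0|^2$, so the principal root $[v]=\sqrt{v\cdot v}$ is holomorphic near $v$. For admissible $v,v'$ we have
\begin{equation}\label{root}
\operatorname{Re}[v]\approx\big|[v]\big|\approx|v|,\qquad\big|[v]-[v']\big|=\Big|\frac{(v-v')\cdot(v+v')}{[v]+[v']}\Big|\lesssim|v-v'|.
\end{equation}
For $p\ne y$ in $M$, put
$$
a=\gamma(p)-\gamma(y),\qquad b=z(p)e_3-\gamma(y).
$$
When $f=0$, we have $|a|=\varrho(p,y)$ and $|b|\ge r_0(y)$. By \eqref{Lip} and $|f|\lesssim\varepsilon r_0$, we can fix $\varepsilon$ so that $a$ and $b$ are always admissible, with
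\begin{equation}\label{ab}
|a|\approx\varrho(p,y),\qquad|b|\gtrsim r_0(y).
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{integral formulas.}
Shifting the angle of $y$ by $2\pi/m$ leaves $[b]$ unchanged and rotates $\bn_h(y)$ by $2\pi/m$. As $m\ge2$, it follows that $\int_M\sigma\bn_h[b]^{-1}dy=0$. Since $a-b=r(p)e(p)$, we also have
$$
\frac1{[a]}-\frac1{[b]}=-\frac{r(p)}{r_0(y)}\,k(p,y)\cdot e(p),\qquad k:=\frac1{[a]}\;\frac{r_0(y)}{[b]}\;\frac{a+b}{[a]+[b]} .
$$
For real $f$, formula \eqref{grad} therefore gives $\omega=e\cdot We$ and $\tau=e^\perp\cdot We$, with the matrix $W$ and the function $\zeta$ given by
\begin{equation}\label{W}
W(p)=-\frac1{4\pi}\int_M\frac{\sigma\bn_h}{r_0}(y)\;k(p,y)^{\mathsf T}\,dy,\qquad\zeta(p)=\frac1{4\pi}\int_M\frac{(\sigma n_3)(y)}{[a]}\,dy .
\end{equation}
For complex $f$ we take \eqref{W} as the definition. The densities $\bn_h/r_0$ and $n_3$ are bounded, by \eqref{Ybound}.

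\medskip\noindent\textbf{Step 3:} \emph{the H\"older bound.}
By \eqref{root} and \eqref{ab}, the last two factors of $k$ are bounded. So both kernels $[a]^{-1}$ and $k$ are $O(1/\varrho)$, and $W,\zeta$ are bounded by \eqref{integr}.

Now let $p,p'$ lie in the same component of $M$, and put
$$
\ell=\min\{\varrho(p,y),\varrho(p',y),r_0(y)\}.
$$
At both points, $|a|,|b|\gtrsim\ell$. When $p$ is replaced by $p'$, the vectors $a$ and $b$ change by $O(|p-p'|)$. By \eqref{root}, the first factor of $k$ is $O(1/\ell)$ and changes by $O(|p-p'|/\ell^2)$. The other two factors are $O(1)$ and change by $O(|p-p'|/\ell)$. Hence $[a]^{-1}$ and $k$ change by at most a constant times
$$
\frac1\ell\min\Big(1,\frac{|p-p'|}\ell\Big)\le|p-p'|^\beta\Big(\varrho(p,y)^{-1-\beta}+\varrho(p',y)^{-1-\beta}+r_0(y)^{-1-\beta}\Big).
$$
By \eqref{integr}, $W$ and $\zeta$ are bounded in $\sC^\beta(M)$, uniformly on the complex ball.

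\medskip\noindent\textbf{Step 4:} \emph{analyticity.}
For fixed $p$, the integrands in \eqref{W} are holomorphic in $f$ and dominated by $C/\varrho(p,\cdot)$. So $W(p)$ and $\zeta(p)$ are holomorphic along complex lines. By Lemma \ref{lem-holo}, $W$ and $\zeta$ are analytic with values in $\sC^\beta(M)$, and so are $\omega$ and $\tau$.
\end{proof}

\subsection{Regularity and Fredholm structure}

\begin{pro}\label{prop-F}
The map $\tilde F:\R\times B_\varepsilon\to Y$ is real analytic, and $\partial_f\tilde F(\Omega,0)=L_\Omega$. For $\Omega\in(\oO_2,\oO_1)$, the operator $L_\Omega:Y\to Y$ is Fredholm of index zero.
\end{pro}

\begin{proof}
The function $\tilde F(\Omega,f)$ is $\sC^1$ on $M$. It satisfies \eqref{sym}, because $\psi$ inherits the symmetries of $D$. By \eqref{frame} and the chain rule,
\begin{equation}\label{DF}
\begin{aligned}
\cD_1\tilde F&=\frac r{r_0}\,(\omega[f]-\Omega)\,\cD_1f+\Big(\frac r{r_0}\Big)^2\tau[f],\\
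\cD_2\tilde F&=\Pi\Big(\frac r{r_0}\,(\omega[f]-\Omega)\,\partial_\phi r+\frac{\partial_\phi z}{r_0}\,\zeta[f]\Big).
\end{aligned}
\end{equation}
By \eqref{Ybound} and Proposition \ref{prop-key}, every factor is an analytic function of $(\Omega,f)$ with values in the Banach algebra $\sC^\alpha(M)$. Thus $\tilde F$ takes values in $Y$. It is analytic because $\cD$ is an isometry of $Y$ onto a closed subspace of $\sC^\alpha(M)^2$. Proposition \ref{prop-lin} identifies its differential at $f=0$.

Now differentiate \eqref{DF} at $f=0$, and denote by $\dot\omega,\dot\tau,\dot\zeta$ the differentials at $0$ of $\omega,\tau,\zeta$. Since $\tau[0]=0$ and $\cD\big((\omega_0-\Omega)h\big)=(\omega_0-\Omega)\cD h+(0,h\,\partial_\phi\omega_0)$, we find
$$
\cD\big(L_\Omega h-(\omega_0-\Omega)h\big)=\Big(\dot\tau h,\ \Pi\Big(\partial_\phi r_0\;\dot\omega h+\frac{\partial_\phi z}{r_0}\,\dot\zeta h\Big)-h\,\partial_\phi\omega_0\Big).
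$$
Take $\beta\in(\alpha,1)$. By Propositions \ref{prop-omega} and \ref{prop-key}, the right-hand side is a bounded operator from $Y$ to $\sC^\beta(M)^2$, and this space embeds compactly in $\sC^\alpha(M)^2$. So $L_\Omega$ differs from multiplication by $\omega_0-\Omega$ by a compact operator on $Y$. For $\Omega\in(\oO_2,\oO_1)$, the function $\omega_0-\Omega$ and its reciprocal are $\sC^{1,\alpha}$, independent of $\theta$ and symmetric about $\phi=\frac\pi2$. This multiplication is therefore an isomorphism of $Y$.
\end{proof}

\subsection{Kernel and transversality}

\begin{pro}\label{prop-trans}
Let $m\ge m_0$ and $\Omega=\Omega_m^\pm$. The function $h_*=\sigma r_0^{-1}g_*\cos m\theta$ belongs to $Y$ and spans the kernel of $L_\Omega$. Moreover, $\partial_\Omega L_\Omega h_*\notin\operatorname{Im}L_\Omega$.
\end{pro}

\begin{proof}
Consider the linear form on $Y$
$$
\Lambda(h)=\int_Mr_0\,h\,g_*\cos m\theta\;dy .
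$$
It is nonzero, since $r_0\cos m\theta\in Y$ and $g_*>0$. It vanishes on $\operatorname{Im}L_\Omega$, by \eqref{lin} and the symmetry of $S$. So $L_\Omega$ is not onto. As its index is zero, its kernel in $Y$ is nontrivial.

Let $h$ be in this kernel, and expand $\sigma r_0h=\sum_{k\ge1}g_k\cos km\theta$. By \eqref{lin}, $(\nu_\Omega-S_{km})g_k=0$ for all $k$. Proposition \ref{prop-ground} shows that $g_k=0$ for $k\ge2$ and that $g_1$ is a multiple of $g_*$. Hence $h$ is a multiple of $h_*$, which proves the first assertion.

Finally, $\partial_\Omega L_\Omega=-\operatorname{Id}$, and $\Lambda(h_*)=\pi\langle\sigma g_*,g_*\rangle\neq0$ by Proposition \ref{prop-ground}(3).
\end{proof}

\section{Main result and an example}\label{sec-main}

\subsection{Main result}

\begin{theo}\label{theorem}
Assume \textbf{\upshape(H)} and \eqref{gap}. There is $m_0\ge2$ such that the following holds for all $m\ge m_0$, all $\alpha\in(0,1)$ and both signs. There are $s_0>0$ and a real analytic curve
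$$
s\in(-s_0,s_0)\longmapsto\big(\Omega(s),f_1(s),f_2(s)\big)\in\R\times X_m^\alpha\times X_m^\alpha
$$
on which $\tilde F$ vanishes, such that $\Omega(0)=\Omega_m^\pm$ and, for $j=1,2$,
$$
f_j(0)=0,\qquad f_j(s)\ne0\quad\text{for }s\ne0 .
$$
\end{theo}

\begin{proof}
Take $m_0$ as in Section \ref{sec-spec}. By Propositions \ref{prop-F} and \ref{prop-trans}, Theorem \ref{th-CR} applies to $\tilde F:\R\times B_\varepsilon\to Y$ at $(\Omega_m^\pm,0)$. It gives an analytic curve of zeros in $\R\times Y$, hence in $\R\times X_m^\alpha\times X_m^\alpha$, with $f(s)=sh_*+O(s^2)$. Both components of $h_*$ are nonzero, because $g_*>0$ on both components of $I$. So $f_1(s)$ and $f_2(s)$ are nonzero for small $s\neq0$.
\end{proof}

\begin{rem}\label{rem-compare}
In \cite{GHM2}, the bifurcation value $\Omega_m$ is defined by $\lambda_m(\Omega_m)=1$. Here $\lambda_n(\Omega)$ is the largest eigenvalue of the operator $\mathcal T^n_\Omega$ determined by
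$$
L_\Omega(h\cos n\theta)=\sigma\nu_\Omega\,(h-\mathcal T^n_\Omega h)\cos n\theta .
$$
By \eqref{lin}, the substitution $g=\sigma r_0h$ turns $\mathcal T_\Omega^n$ into $\nu_\Omega^{-1}S_n$. For $\Omega\in(\oO_2,\oO_1)$ we thus have $\lambda_n(\Omega)=\sup_{g\neq0}\langle S_ng,g\rangle/\langle\nu_\Omega g,g\rangle$, so $\lambda_n(\Omega)=1$ if and only if $\kappa_n(\Omega)=0$.

Propositions 4.2(5) and 4.3 of the arXiv version of \cite{GHM2} state that $\lambda_n$ is increasing and that this equation has only one root. This needs a correction: as $\partial_\Omega\nu_\Omega=-\sigma$, the two surfaces contribute to the derivative of $\lambda_n$ with opposite signs, and there are two roots. The root constructed there lies in $(\Omega_*,\oO_1)$, so it is $\Omega_m^+$. Theorem \ref{theorem} covers both.
\end{rem}

\subsection{Concentric spheres}
The two roots can be seen explicitly for $r_{0,j}=d_j\sin\phi$ with $d_1=1>d_2$. Here $\oO_1=\frac13(1-d_2^3)$ and $\oO_2=0$, and $\omega_0$ is constant on each sphere. Since $\sin^n\phi\cos n\theta$ is a spherical harmonic, $S_n$ acts on the pairs $(x_1\sin^n\phi,x_2\sin^n\phi)$ by the matrix
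$$
\frac1{2n+1}\begin{pmatrix}1&d_2^{\,n+1}\\ d_2^{\,n}&1\end{pmatrix}.
$$
So $\nu_\Omega-S_n$ has a null vector of this form when
$$
\big((2n+1)(\oO_1-\Omega)-1\big)\big((2n+1)\Omega-1\big)=d_2^{\,2n+1}.
$$
For large $n$ this equation has two real roots, at which both factors are positive. The null vectors are then positive, so they are principal eigenfunctions of $\nu_\Omega^{-1}S_n$, and the roots are $\Omega_n^\pm$. Other profiles satisfying \eqref{gap} are given in \cite[Section 6.2]{GHM2}.

\appendix
\section{Potential theory and bifurcation theory}\label{app}

The first statement is the classical regularity theorem for the single layer potential. It is used only in Proposition \ref{prop-omega}, on the unperturbed surfaces. See \cite{Mir} or \cite[Theorem 7.1]{DL}.

\begin{theo}\label{th-layer}
Let $N\ge3$ and $\beta\in(0,1)$. Let $\mathcal O\subset\R^N$ be a bounded open set of class $\sC^{1,\beta}$, and let $\rho\in\sC^\beta(\partial\mathcal O)$. Then $x\mapsto\int_{\partial\mathcal O}\rho(w)|x-w|^{2-N}dA(w)$ is continuous on $\R^N$, and its restriction to $\overline{\mathcal O}$ belongs to $\sC^{1,\beta}(\overline{\mathcal O})$.
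\end{theo}

The second is a standard criterion for analyticity.

\begin{lem}\label{lem-holo}
Let $B$ be an open ball of a complex Banach space, and let $\Phi:B\to\sC^\beta(M;\C)$ be bounded. If $t\mapsto\Phi(f+th)(p)$ is holomorphic on its domain for all $f,h,p$, then $\Phi$ is analytic.
\end{lem}

\begin{proof}
Suppose that $f+th\in B$ for $|t|\le T$, and write $\Phi(f+th)(p)=\sum_kc_k(p)t^k$. Cauchy's estimates, applied to $c_k(p)$ and to $c_k(p)-c_k(p')$, give $\|c_k\|_{\sC^\beta}\lesssim T^{-k}$. So the series converges in $\sC^\beta$ for $|t|<T$. A locally bounded map between complex Banach spaces that is holomorphic along every complex line is analytic \cite[Section 8]{Muj}.
\end{proof}

The last is the theorem of Crandall and Rabinowitz \cite{CR} in its analytic form \cite[Theorem 8.3.1]{BT}.

\begin{theo}\label{th-CR}
Let $Y$ be a real Banach space, $B$ an open neighborhood of $0$ in $Y$, and $F:\R\times B\to Y$ a real analytic map with $F(\Omega,0)=0$ for all $\Omega$. Suppose that $L=\partial_fF(\Omega_0,0)$ is Fredholm of index zero, that its kernel is spanned by some $h_*\ne0$, and that $\partial_\Omega\partial_fF(\Omega_0,0)h_*\notin\operatorname{Im}L$. Then there is a real analytic curve $s\mapsto(\Omega(s),f(s))$ of zeros of $F$, defined near $s=0$, with $\Omega(0)=\Omega_0$ and $f(s)=sh_*+O(s^2)$.
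\end{theo}

\end{document}
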